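\documentclass[12pt]{article}
\title{Lifting interpretable groups in $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Lie}{\operatorname{Lie}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
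\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We prove that every group interpretable in a $p$-adically closed field is the quotient of a definable group by a definably compact normal subgroup. Up to finite index, the definable group is built from a unipotent group, an isotropic semisimple group, a split torus and a definably compact group. This strengthens Johnson's theorem on admissible group topologies: the admissible topology is always the quotient of Pillay's topology on a definable group, under a proper homomorphism.
\end{abstract}

\section{Introduction}
Let $F$ be a finite extension of $\Qq_p$, and let $K \equiv F$ have valuation ring $\Oo$ and value group $\Gamma$. Since $K$ does not eliminate imaginaries, it interprets groups which are not definable. Here are three examples.
\begin{itemize}
\item The value group $\Gamma = K^\times/\Oo^\times$.
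\item The additive group $K/\Oo$.
\item The group $[0,\gamma) \subseteq \Gamma$ with addition modulo $\gamma$, for infinite $\gamma$. If $v(q) = \gamma$, this is the quotient by $\Oo^\times$ of the definable group $\{x : 0 \le v(x) < \gamma\}$, with multiplication modulo $q$.
\end{itemize}
Each is a definable group modulo a definably compact subgroup.

Johnson \cite{J} proved that an interpretable group $G$ carries exactly one \emph{admissible} group topology. In this topology $G$ is the image of a definable manifold under an interpretable open map. The manifold has no group structure: the multiplication of $G$ can be lifted to it, but the lift need not be associative. We show that the manifold can be taken to be a group and the map a homomorphism, so that the three examples are typical.

\begin{theorem}[{= Theorem~\ref{main}(2)}] \label{intro-main}
Every group interpretable in $K$ is interpretably isomorphic to $H/N$, where $H$ is a definable group and $N$ is a definably compact normal subgroup of $H$.
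\end{theorem}

There is no hypothesis on the group or on the model $K$. The proof also describes $H$.

\begin{theorem}[{= Theorem~\ref{main}(1)}]
Let $G$ be interpretable in $K$. There is an interpretable homomorphism
\[ U \rtimes (S \times L) \longrightarrow G \]
with definably compact kernel and image of finite index, where
\begin{enumerate}
\item $U$ is the group of $K$-points of a unipotent algebraic group;
\item $S$ is a perfect definable finite central extension of a product of groups $\mathbf{S}_i(K)^+$, with each $\mathbf{S}_i$ adjoint, $K$-simple and isotropic;
\item $L$ is a definable group with a central subgroup $T$, such that $L/T$ is definably compact and $T$ is definably isomorphic to a finite index subgroup of $(K^\times)^r$.
\end{enumerate}
\end{theorem}

\subsection{Application to the admissible topology}
\begin{corollary}[{= Corollary~\ref{cor-main}}]
Let $G = H/N$ as in Theorem~\ref{intro-main}. The admissible topology on $G$ is the quotient of Pillay's topology on $H$, and preimages of definably compact sets are definably compact. In particular $G$ has \textit{fsg} if and only if $H$ does. The presentation $H/N$ can be chosen uniformly in families with parameters in the field sort.
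\end{corollary}

\subsection{Relation to prior work}
We use the results of \cite{J} throughout, so we strengthen them without reproving them. That paper obtains Theorem~\ref{intro-main} for \textit{fsg} groups interpretable in $\Qq_p$ itself, which are definable. Halevi, Hasson and Peterzil describe interpretable groups locally \cite{HHP1}, and show that the definably semisimple ones are linear modulo a finite subgroup \cite{HHP2}. Groups definable in $\Gamma$ were classified by Onshuus and Vicar\'ia \cite{OV} and Acosta L\'opez \cite{AL}. For definable groups, Johnson and Yao \cite{JY} and Pillay, Yao and Zhang \cite{PYZ} proved \textit{dfg}/\textit{fsg} decompositions. The o-minimal counterpart of Theorem~\ref{intro-main} is the theorem of Eleftheriou, Peterzil and Ramakrishnan that interpretable groups are definable \cite{EPR}. For algebraically closed valued fields, see Hrushovski and Rideau-Kikuchi \cite{HR}.

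Several ideas are borrowed. The use of finite burden to force large stabilizers follows Johnson and Yao \cite{JY0,JY}. The linearization in Claim~\ref{linearize} is modelled on the $\mu$-stabilizers of Peterzil and Starchenko \cite{PS}. Recovering homomorphisms from types at infinity appears in \cite{AL,JY}, and our use of limits to correct cocycles imitates the vanishing of bounded cohomology for amenable groups. Section~\ref{compact-sec} uses a form of Greenberg's restriction of scalars, together with Weil's method for extending generic homomorphisms. The use of \cite{PR84} to control central extensions is as in Benoist and Quint \cite{BQ}.

\subsection{Outline}
Section~\ref{review} collects known facts. Section~\ref{split-sec} shows that the non-compactness of abelian groups and of zero-dimensional subsets comes from vector groups and tori. Section~\ref{compact-sec} treats definably compact groups, by induction on the rank of the value group of a field of definition. Section~\ref{general-sec} finds a normal series in an arbitrary group and lifts the group one factor at a time. Section~\ref{further} lists some remaining questions.

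\subsection{Conventions}
We work in a monster model $\Mm \equiv F$, with the elements of $F$ that are algebraic over $\Qq$ named. Among these we fix a uniformizer $\pi$, with $v(\pi) = 1$. We write $P_m$ for the nonzero $m$th powers, and $\pi^s\Oo$ for $\{x : v(x) \ge s\}$ when $s \in \Gamma$. The results of \cite{J} are stated for $F = \Qq_p$, and hold for all $F$ as noted there.

Groups, subgroups, maps and actions are interpretable unless we say otherwise. We call a group \emph{definable} if it is in interpretable bijection with a subset of $\Mm^n$. \emph{Compact} means definably compact. A subgroup $A \le G$ is \emph{cocompact} if $G = XA$ for a compact $X$. \emph{Virtually} means on a subgroup of finite index. Our theorems assert that objects with first-order properties exist, so they pass from $\Mm$ to every model.

\section{Interpretable groups and transfer} \label{review}
Every group is given its admissible topology.

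\begin{fact}[{\cite[\S\S4--8]{J}}] \label{J-fact}
Let $G$ be a group.
\begin{enumerate}
\item Subgroups are closed and carry the subspace topology. Homomorphisms are continuous, and surjective ones are open. A map from a non-empty definable set to $G$ is continuous at some point. The group $G$ is locally Euclidean, and is discrete iff $\dim G = 0$.
\item $G$ is the union of an interpretable chain $(X_\gamma)_{\gamma \in \Gamma}$ of compact open sets.
\item Compactness is definable in families, and over $F$ it is ordinary compactness. A group is compact iff it has \textit{fsg}.
\item A set is \emph{pseudofinite} if it is compact in the discrete topology. This is definable in families, and over $F$ it means finite.
\end{enumerate}
\end{fact}

Every compact subset of $G$ lies in some $X_\gamma$. By saturation, so does any countable union of compact subsets.

The argument of \cite{Pil}, applied to a generic chart, gives a chart at $1$ in which the group operations are Nash. Thus $G$ belongs to a family whose fibers over $F$ are second countable $F$-analytic groups. First-order statements about $G$ may be checked on these fibers. We call this \emph{transfer}. It gives the following.
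\begin{itemize}
\item An extension of a compact group by a compact group is compact.
\item $G$ has arbitrarily small compact open definable subgroups. If $G$ is compact, they can be taken normal.
\item The kernel of the adjoint representation $\Ad$ consists of the elements with open centralizer.
\end{itemize}

We use quantifier elimination down to the predicates $P_m$, definable Skolem functions on the field sort, and the fact that $\Gamma$ is a stably embedded pure $\Zz$-group. The theory is NIP and every interpretable set has finite burden \cite{Sim}. By the Baldwin--Saxl lemma and transfer, the intersection of a pseudofinite family of subgroups is a finite subintersection.

Let $B$ be the group of invertible upper triangular $m \times m$ matrices, and let $\Ss = B(\Mm)/B(\Oo)$ be the sort of lattices, with base point $o$. Imaginaries are eliminated in the field sort together with these sorts \cite{HMR}. A zero-dimensional set has finite image in $\Mm$ under any map, so it embeds in $\Ss$ for some $m$. Its pseudofinite subsets are the bounded ones.

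\begin{definition}
A \emph{cover} of $G$ is a homomorphism $H \to G$ with compact kernel and image of finite index. It is a \emph{definable cover} if $H$ is definable.
\end{definition}

\begin{lemma} \label{covers}
\begin{enumerate}
\item An extension of a definable group by a definable group is definable.
\item If $G$ has a definable cover $H \to G$, then it has a surjective one. If $G$ and $H$ are abelian, the new cover can be taken abelian.
\item Suppose $G/A$ is compact, and each compact subset of $A$ lies in a compact subgroup of $A$ which is normal in $G$. Then some compact subgroup of $G$ maps onto $G/A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A Skolem function gives a section of the quotient map.

(2) We may assume the image $G_1$ is normal. Embed $G$ in the wreath product $G_1 \wr (G/G_1)$, and take its preimage in $H \wr (G/G_1)$. In the abelian case choose an abstract homomorphism $\Zz^r \to G$ which is surjective modulo $G_1$. The preimage of $G_1$ is free abelian, so its map to $G_1$ lifts to $H$. Amalgamate $H$ and $\Zz^r$ along this lift.

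(3) Take a compact symmetric $X \ni 1$ mapping onto $G/A$, and a compact normal subgroup $A_1 \le A$ containing $X^3 \cap A$. Then $XA_1$ is a subgroup.
\end{proof}

\section{Split groups and zero-dimensional sets} \label{split-sec}
\subsection{Lifting across compact kernels}
Let $\pp_n$ be the global type of a tuple $(t_1,\ldots,t_n)$ such that each $t_i$ lies in every $P_m$, and $v(t_i)$ exceeds the value group of $\Mm(t_1,\ldots,t_{i-1})$. By quantifier elimination it is complete and definable. More precisely, for each definable family there is $m$ such that every member contains or avoids
\[ X_{m,\gamma} = \{t \in P_m^n : v(t_1) > \gamma, \ v(t_{i+1}) > m\,v(t_i) \text{ for } i < n\} \]
for all large $\gamma$. Call a type \emph{special} if it is the image of some $\pp_n$ under a map. A map into a compact subset of a group has a unique limit along a special type, since the closures of the images of the $X_{m,\gamma}$ have a common point. The limit depends interpretably on parameters. In particular, a special type on a pseudofinite set is realized.

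A \emph{split group} is a finite index subgroup of $\mathbf{H}(\Mm)$, where $\mathbf{H}$ is a connected split solvable algebraic group. Examples are \emph{vector groups} $\Mm^b$, \emph{unipotent groups}, and \emph{tori}, by which we mean finite index subgroups of $(\Mm^\times)^r$. Unipotent groups are divisible, so have no proper subgroups of finite index.

For split $H$, let $H^0$ be the intersection of the finite index subgroups. Then $H^0$ fixes a special type $\qq$ on $H$ under left translation. To see this, choose coordinates in which left translations are triangular, with the torus coordinates first, and substitute $t_1^{-1},\ldots,t_n^{-1}$.

\begin{lemma} \label{lift}
Let $H$ be split and $A$ be compact.
\begin{enumerate}
\item Homomorphisms $H \to A$, and actions of $H$ on $A$ by automorphisms, are virtually trivial.
\item If $A \trianglelefteq G$, every homomorphism $H \to G/A$ virtually lifts to $G$. Any two lifts virtually agree.
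\end{enumerate}
\end{lemma}
\begin{proof}
By compactness it suffices to check each assertion on $H^0$.

(1) For a homomorphism $b$ and $h \in H^0$, we have $b(h) \lim_\qq b(x) = \lim_\qq b(hx) = \lim_\qq b(x)$, so $b(h) = 1$. Now let $H$ act on $A$. Over $F$, the group $A$ has finitely many open subgroups of each index. By transfer $A$ has arbitrarily small $H$-invariant open normal subgroups $W$. The action on $A/W$ factors through a pseudofinite group, so $H^0$ acts trivially on each $A/W$, and hence on $A$.

(2) Let $\sigma : H \to G$ be a set-theoretic lift. Put
\[ s(h) = \lim_{x \to \qq} \sigma(hx)\sigma(x)^{-1}. \]
The limit exists in the compact set $\sigma(h)A$, and $s(hh') = s(h)s(h')$ for $h' \in H^0$. So $s$ is a lift. By (1), a lift virtually centralizes $A$. The ratio of two lifts is then virtually a homomorphism to $A$, and (1) applies again.
\end{proof}

\begin{remark} \label{easy}
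We use the following without comment.
\begin{itemize}
\item Subgroups of $\Gamma^r$ and homomorphisms $\Gamma^r \to \Gamma^s$ are given by integer matrices. Homomorphisms of vector groups are linear.
\item A homomorphism from a vector group to $\Gamma^r$, or to a quotient of a torus, is trivial. Indeed, over $F$ the target is residually finite.
\item A subgroup of a linear algebraic group has the same dimension as its Zariski closure, and so is open in it. Applied to the graph, this shows that homomorphisms from tori to vector groups are trivial.
\end{itemize}
\end{remark}

\begin{lemma} \label{triangular}
Let $P \le \mathbf{B}(\Mm)$, with $\mathbf{B}$ connected split solvable. Then $P$ has a cocompact subgroup $H$ which has finite index in $\mathbf{H}(\Mm)$ for a connected algebraic subgroup $\mathbf{H} \le \mathbf{B}$. Every zero-dimensional quotient of $H$ is a quotient of some $V \times T$, with $V$ a vector group and $T$ a torus.
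\end{lemma}
\begin{proof}
Suppose first that $\mathbf{B}$ is a torus. Then $v(P)$ has finite index in $v(\mathbf{H}(\Mm))$ for a subtorus $\mathbf{H}$. By Lemma~\ref{lift}(2), the valuation on $\mathbf{H}(\Mm)$ virtually lifts to $P$, and the lift virtually agrees with the inclusion in $\mathbf{B}(\Mm)$. This gives $H$.

Otherwise $\mathbf{B}$ has a normal subgroup $\mathbf{N} \cong \mathbb{G}_a$. By induction the image of $P$ in $\mathbf{B}/\mathbf{N}$ has a cocompact subgroup $\bar H$ of the required form. If $\mathbf{N}(\Mm) \le P$, take the preimage of $\bar H$. If not, then $P \cap \mathbf{N}(\Mm)$ is compact, and $\bar H$ virtually lifts to a cocompact $H \le P$. Shrinking $H$, assume its Zariski closure is connected. This closure has the same dimension as $\bar H$, so it meets $\mathbf{N}$ in a finite group, which is trivial. It therefore maps isomorphically onto the Zariski closure of $\bar H$, as required.

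Now let $H_1 \trianglelefteq H$ be open. After taking a quotient, we may assume that $H_1$ contains the points of no nontrivial normal unipotent subgroup of $\mathbf{H}$. Write $\mathbf{H} = \mathbf{U} \rtimes \mathbf{T}$. If $\mathbf{U}$ is not abelian, take a small non-central weight vector $x$ in its second center. Then $x \in H_1$, and $[x,\mathbf{U}(\Mm)] \le H_1$ is a nonzero normal vector subgroup, a contradiction. So $\mathbf{U}$ is a vector group. If a weight line has nonzero weight, its intersection with $H_1$ is open and invariant under an unbounded set of scalars, so is the whole line. This is again a contradiction. Thus $\mathbf{H} = \mathbf{U} \times \mathbf{T}$.
\end{proof}

\subsection{Zero-dimensional subsets}
\begin{proposition} \label{zero-dim}
For any group $G$ there is a homomorphism $V \times T \to G$, with $V$ a vector group and $T$ a torus, whose image $A$ is zero-dimensional and such that every zero-dimensional subset of $G$ has pseudofinite image in $G/A$.
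\end{proposition}

Call a subgroup $A$ \emph{ample} if it has the last property. Let $Q$ be a special type on $G$, and let $\mathcal{X}$ be an interpretable family of subsets of $G$ closed under left translation. Then
\[ \Stab_{\mathcal{X}}(Q) = \{g \in G : X \in Q \iff gX \in Q, \text{ for all } X \in \mathcal{X}\} \]
is an interpretable subgroup. The intersection of these groups is the type-definable group $\Stab(Q)$.

\begin{claim} \label{bigtype}
There is a special type $Q$, concentrated on a zero-dimensional subset of $G$, such that every $\Stab_{\mathcal{X}}(Q)$ is ample.
\end{claim}
\begin{proof}
We first note a separation property. Let $Q$ be special, $S = \Stab_{\mathcal{X}}(Q)$, and $P \subseteq G$ pseudofinite. Then there is $X \in Q$ such that $hX \cap h'X = \varnothing$ whenever $h,h' \in P$ and $hS \ne h'S$. Indeed, for each pair $(h,h')$ the image of $X_{m,\gamma}$ works for large $\gamma$, with $m$ depending only on $Q$ and $\mathcal{X}$. As $P^2$ is pseudofinite, one $\gamma$ works for all pairs.

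Suppose the claim fails. Let $Q_0$ be the type of $1$. Given $Q_{i-1}$, choose $S_i = \Stab_{\mathcal{X}_i}(Q_{i-1})$ and a zero-dimensional $Z_i$ whose image in $G/S_i$ is not pseudofinite. Skolem functions give $c_i : \Mm^\times \to Z_i$ such that $c_i(t)S_i$ leaves every pseudofinite set as $v(t) \to \infty$. Let $Q_i$ be the image of $\pp_i$ under $t \mapsto c_i(t_1)c_{i-1}(t_2)\cdots c_1(t_i)$.

Fix $n$ and put $P_n' = \{1\}$. For $i = n,n-1,\ldots,1$ in turn, do the following. Choose $t_{i0},t_{i1},\ldots$ successively realizing $\pp_1$ over all parameters used so far, and put $g_{ij} = c_i(t_{ij})$. As $P_i'$ is pseudofinite, the sets $P_i'g_{ij}S_i$ for $j < \omega$ are pairwise disjoint. Choose a pseudofinite $P_{i-1}'$ containing all $P_i'g_{ij}$. Apply separation to $P_{i-1}'$ and $S_i$ to get $X_i \in Q_{i-1}$.

For each $i$, the sets $P_i'g_{ij}X_i$ for $j < \omega$ are pairwise disjoint. But for any $j_1,\ldots,j_n$, the product $g_{nj_n}\cdots g_{1j_1}$ lies in $P_i'g_{ij_i}X_i$ for every $i$. This is an inp-pattern of depth $n$ in $G$. As $n$ is arbitrary, we contradict finite burden.
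\end{proof}

Fix such a $Q$ and a zero-dimensional $X \in Q$. Let $G_0 = \Stab_{\mathcal{X}}(Q)$, where $\mathcal{X}$ is the family of left translates of $X$. Then $G_0 \subseteq XX^{-1}$, so $G_0$ is zero-dimensional.

\begin{claim} \label{linearize}
There are a subgroup $P \le B(\Mm)$, for some $m$, and a homomorphism $P \to G_0$ whose image contains a finite index subgroup of $\Stab(Q)$.
\end{claim}
\begin{proof}
Identify $G_0X$ with a subset of $\Ss$. Let $\Mm'$ be the model generated over $\Mm$ by a realization of $\pp_n$, and let $a \in \Ss(\Mm')$ be the resulting realization of $Q$. Let $\Oo_w$ be the convex hull of $\Mm$ in $\Mm'$. This is a henselian valuation ring with residue field $\Mm$, and
\[ B(\Oo_w)/B(\Oo(\Mm')) = \Ss(\Mm). \]
In $(\Mm',\Oo_w)$ the residue field is stably embedded as a pure field and is orthogonal to the value group, by the Ax--Kochen--Ershov analysis. By the displayed formula, $G_0(\Mm)$ is a zero-dimensional set interpretable in the residue field. So any map on $G_0(\Mm)$ which is interpretable in $(\Mm',\Oo_w)$, with values in the value group or the residue field, has finite image.

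It follows that such a map $\beta$ into $\Mm'/\Oo_w$ also has finite image. Indeed, only finitely many distances $w(\beta(g)-\beta(g'))$ occur, and each branching of the resulting tree is coded by a map to the residue field. Now filter $B$ by normal subgroups with quotients $\mathbb{G}_m$ and $\mathbb{G}_a$. This presents $B(\Mm')/B(\Oo_w)$ as a tower with fibers $(\Mm')^\times/\Oo_w^\times$ and $\Mm'/\Oo_w$. By induction along the tower, $G_0(\Mm)a$ has finite image in $B(\Mm')/B(\Oo_w)$.

Write $g \sim g'$ if $ga$ and $g'a$ have the same image there. This says that $ga$ and $g'a$ are at a distance bounded in $\Gamma(\Mm)$, and it depends only on the type of $a$ over $\Mm$. So right translation by $\Stab(Q)$ permutes the finitely many classes. Let $D$ be the class of $1$, and let $\Sigma$ be its stabilizer in $\Stab(Q)$, which has finite index.

Write $a = xo$ with $x \in B(\Mm')$. Define an injection $\iota : D \to \Ss(\Mm)$ by $ga = x\,\iota(g)$. Both $D$ and $\iota$ are interpretable in $\Mm$, since $\pp_n$ is definable. Consider the pairs $(g,h) \in G_0 \times B(\Mm)$ such that
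\[ Dg = D \quad\text{and}\quad \iota(g'g) = h\,\iota(g') \text{ for all } g' \in D. \]
Here $h$ determines $g$, because $\iota(g) = ho$. The map $h \mapsto g^{-1}$ is a homomorphism defined on a subgroup $P \le B(\Mm)$. It remains to find an $h$ for each $g \in \Sigma$.

Let $Z \subseteq D$ be pseudofinite, with $1 \in Z$. Then $Z(\Mm') = Z(\Mm)$, so $a$ satisfies the following formula in $y$ over $\Mm$:
\[ \exists x' \in B \ \ \forall g' \in Z \quad g'y = x'\iota(g'). \]
Hence so does $ga$, with some witness $x'$. As $x'o = ga = x\,\iota(g)$, we have $x^{-1}x' \in B(\Oo_w)$. Its residue $h \in B(\Mm)$ satisfies $\iota(g'g) = h\,\iota(g')$ for all $g' \in Z$. The elements $h$ with this property form a non-empty closed subset of the compact set $\{h : ho = \iota(g)\}$. Let $Z$ run through an interpretable chain exhausting $D$, and apply compactness.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{zero-dim})]
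Finitely many cosets of the image of $P$ cover $\Stab(Q)$. By saturation they cover some $\Stab_{\mathcal{X}}(Q)$, so the image of $P$ is ample. By Lemma~\ref{triangular} it has a subgroup $A$ of pseudofinite index which is a quotient of $V \times T$. Then $A$ is ample too.
\end{proof}

\begin{corollary} \label{abelian}
Let $Z$ be an abelian group.
\begin{enumerate}
\item There is a homomorphism $V \times T \to Z$ with cocompact image.
\item A homomorphism from a vector group or a torus to a quotient of $Z$ virtually lifts to $Z$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $W$ be a compact open subgroup. Apply Proposition~\ref{zero-dim} to $Z/W$, and lift by Lemma~\ref{lift}.

(2) Pulling back, it suffices to split a surjection $Z \to H$ virtually, where $H$ is a vector group or a torus. By (1) we have $V \times T \to Z$ such that $V \times T \to H$ has cocompact image. If $H$ is a vector group, then $T$ maps trivially, and $V \to H$ is a linear surjection.

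If $H$ is a torus, then $V$ maps trivially, and $T \to H$ induces a map on valuations with image of finite index. So there is a monomial map from a finite index subgroup of $H$ to $T$ whose composite with $T \to H$ has the same valuation as $x \mapsto x^n$, for some $n \ge 1$. By Lemma~\ref{lift} the composite is virtually $x \mapsto x^n$. This map is injective on a finite index subgroup and has image of finite index, so we can invert it.
\end{proof}

\section{Definably compact groups} \label{compact-sec}
\begin{theorem} \label{compact}
Every compact group $G$ is a quotient of a compact definable group, which can be taken abelian if $G$ is abelian.
\end{theorem}

If $W$ is a compact open normal definable subgroup and $D \to G/W$ is a definable cover, then so is $D \times_{G/W} G \to G$, by Lemma~\ref{covers}(1). It is therefore enough to treat pseudofinite groups.

\subsection{Charts on pseudofinite groups}
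A \emph{Hensel function} is a map $\Oo^n \to \Oo^l$ of the form $u \mapsto R_0(u,y(u))$, where $y(u)$ is the unique solution in $\Oo^{l'}$ of $y = \pi R(u,y)$, and $R_0,R$ are polynomial maps over $\Oo$. The equation has at most one solution in any local ring with $\pi$ in the maximal ideal, and has one if the ring is henselian. In particular, Hensel functions preserve congruences modulo ideals.

\begin{proposition} \label{chart}
Let $G$ be pseudofinite. There are $n,c \in \Nn$, a map $f : \Oo^n \to G$ with $f(0) = 1$, and a Hensel function $t : \Oo^{3n} \to \Oo^n$ such that
\begin{equation} \label{malcev}
f(u)\,f(u')^{-1}f(u'+\pi^ch) = f(t(u,u',h)), \qquad t(u,u',0) = u.
\end{equation}
For $s \ge 0$ in $\Gamma$, put
\[ N_s = \{g \in G : f(u)g \in f(u+\pi^s\Oo^n) \text{ for all } u \in \Oo^n\}. \]
Then $N_s$ is a subgroup, and the data can be chosen so that the set $G/N_c$ embeds in some $\Gamma^r$.
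\end{proposition}

The set $N_s$ is a submonoid of a pseudofinite group, and so is a subgroup. By (\ref{malcev}),
\begin{equation} \label{sandwich}
f(u)^{-1}f(u+\pi^{s+c}\Oo^n) \subseteq N_s \subseteq f(u)^{-1}f(u+\pi^s\Oo^n) \qquad (u \in \Oo^n).
\end{equation}
Hence each index $[N_s:N_{s+1}]$ is finite. As $G$ is discrete, $f$ is constant on some ball. By (\ref{sandwich}) again, $N_s = 1$ for large $s$, and $f$ factors through $(\Oo/\pi^s\Oo)^n$ for large $s$.

\begin{proof}
The conclusion is a countable disjunction of first-order conditions on the parameters of $G$. We may therefore work in an $\aleph_1$-saturated ultrapower $\Mm$ of $F$, and use Loeb measures. Let $M$ be a countable model over which $G$ is defined. The valuation ring $\Oo[1/p]$ is henselian, with maximal ideal $\mu = \bigcap_{j \in \Nn} \pi^j\Oo$ and residue field $F$.

An \emph{\'etale germ} is a map $\mu^n \to \mu^l$ given by some coordinates of the unique solution $y \in \mu^{l'}$ of $y = R(h,y)$. Here $R$ is a polynomial map over $\Oo[1/p]$, and both $R$ and $\partial R/\partial y$ vanish at the origin. \'Etale germs are closed under composition. Call $u \in (\Mm^\times)^n$ \emph{regular} if
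\begin{itemize}
\item $u(1+h) \equiv_M u$ for all $h \in \mu^n$, the product being coordinatewise;
\item $h \mapsto \Phi(u(1+h))/\Phi(u) - 1$ is an \'etale germ, for each $M$-definable function $\Phi$ with $\Phi(u) \ne 0$.
\end{itemize}

\medskip\noindent\emph{Step 1. If an internal probability measure on $(\Mm^\times)^n$ is invariant under $W = (1+\pi^j\Oo)^n$, with $j \in \Nn$, then almost every point is regular.}

Regularity is a countable conjunction of countable disjunctions of formulas. By Fubini it suffices to check it on each orbit $\lambda W$, with Haar measure. Let $M'$ be the model generated by $M$ and $\lambda$. For almost every $u \in W$, the residues of the $u_i$ in $F$ are algebraically independent over the countable residue field of $M'$. We show that $\lambda u$ is then regular.

The field $M'(u)$ has the Gauss valuation with respect to $\Oo[1/p]$. By quantifier elimination $u(1+h) \equiv_{M'} u$ for $h \in \mu^n$. The value group of $M'(u)$ is divisible and the residue characteristic is $0$, so algebraic extensions of $M'(u)$ are unramified. The element $\Phi(\lambda u)$ is algebraic over $M'(u)$. After dividing by an element of $M'$, it is thus a unit of $\Oo[1/p]$ and a coordinate of a tuple $y$ in $\Oo[1/p]$ solving a square polynomial system in $(u,y)$, with coefficients in $M' \cap \Oo[1/p]$ and unit Jacobian in $y$. The corresponding tuple at $u(1+h)$ has the same type as $y$, and so the same residue. It is therefore the solution given by Hensel's lemma, as required.

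\medskip\noindent\emph{Step 2. Coordinates.}

Embed $G$ in $\Ss$, and let $\tilde G \subseteq B(\Mm) \subseteq \Mm^n$ be its preimage, with $n = \dim B$. Write $x \mapsto \bar x$ for the projection. Normalized left Haar measure $\nu$ on $\tilde G$ projects to counting measure on $G$.

Apply Denef's cell decomposition \cite{Den} to $\tilde G$ and the density of $\nu$, one variable at a time. Off a null set, this partitions $\tilde G$ into finitely many $M$-definable pieces. On each piece there are coordinates $\kappa(x)_i = x_i - c_i(x_1,\ldots,x_{i-1})$ in which the piece and the density depend only on the valuations and $P_m$-classes of the coordinates, for some $m$. The map $\kappa$ has Jacobian $1$, so the measure on each piece is $W$-invariant in these coordinates if $j$ is large.

Write $x(h) = \kappa^{-1}(\kappa(x)(1+h))$ and $f_x(h) = \overline{x(h)}$. On $B(\Oo)$ we use the matrix entries as coordinates, and Haar measure.

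\medskip\noindent\emph{Step 3. Lifting the group law.}

Choose $M$-definable $\alpha,\beta : \tilde G^2 \to \tilde G$ lifting $\bar x\bar y^{-1}$ and $\bar z\bar y$, respectively. The equations
\[ z = \alpha(x,y)\,b, \qquad x = \beta(z,y)\,b' \]
define a bijection $(x,y,b) \mapsto (z,y,b')$ of $\tilde G^2 \times B(\Oo)$. It preserves measure, because both triples parametrize a uniformly random solution of $\bar x = \bar z\bar y$. By Step 1, almost surely both triples are regular.

For such triples, the bijection sends $(x(h),y(h'),b)$ to $(z(h_1),y(h'),b'(h_2))$, where $h_1,h_2$ are \'etale germs in $(h,h')$. Its inverse sends $(z(h_1),y(h''),b'(h_2))$ to a triple with first entry $x(\tau)$, where $\tau$ is an \'etale germ in $(h_1,h'',h_2)$. So for almost every $(x,y)$ there is an \'etale germ $\tau_{xy}$ with
\begin{equation} \label{two-charts}
f_x(h)\,f_y(h')^{-1}f_y(h'') = f_x(\tau_{xy}(h,h',h'')), \qquad \tau_{xy}(h,h',h') = h.
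\end{equation}
Fix $x$ such that $\tau_{xy}$ and $\tau_{yx}$ exist for almost every $y$. For one such $y$, put
\[ \tau(h,h',h'') = \tau_{xy}\big(h,0,\tau_{yx}(0,h',h'')\big). \]
Then (\ref{two-charts}) holds with $f_x$ in all four places and with $\tau$ in place of $\tau_{xy}$.

The germ $\tau(h,h',h'+h'')$ has linear part $h + Lh''$, for some matrix $L$ over $\Oo[1/p]$. Choose $c$ with $\pi^cL$ integral, and for large $i \in \Nn$ put
\[ f(u) = f_x(0)^{-1}f_x(\pi^iu), \qquad t(u,u',h) = \pi^{-i}\tau(\pi^iu,\pi^iu',\pi^iu'+\pi^{i+c}h). \]
Here $\tau$ is extended to a ball of finite radius by its defining equations. Write the unknowns in those equations as their linear parts plus $\pi^iy'$. The remaining terms have order at least two, so for large $i$ the equations become $y' = \pi R(u,u',h,y')$ with $R$ integral. Thus $t$ is a Hensel function. By saturation, (\ref{malcev}) holds for large $i$.

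\medskip\noindent\emph{Step 4. The quotient.}

For almost every $y$, (\ref{two-charts}) and (\ref{sandwich}) give $f_y(0)^{-1}f_y(\mu^n) \subseteq f(\mu^n) \subseteq N_c$. So for some $i \in \Nn$ there is a definable set $Y$ of positive measure, inside one piece, on which $\bar yN_c$ depends only on $\kappa(y)$ modulo $(1+\pi^i\Oo)^n$. The set $\Mm^\times/(1+\pi^i\Oo)$ is in bijection with the product of $\Gamma$ and a finite set. As $\bar Y$ has positive counting measure, the $\epsilon$-net theorem \cite[Chapter~6]{Sim} shows that finitely many left translates of $\bar Y$ cover $G$. So $G/N_c$ is an image of a subset of a power of $\Gamma$. Finally, $\Gamma$ eliminates imaginaries.
\end{proof}

For $\gamma > 0$ put $O(\gamma) = \bigcup_{n \in \Nn} [-n\gamma,n\gamma]$.

\begin{fact}[{\cite[Theorem~5.9]{OV}; see also \cite{AL}}] \label{presburger}
A bounded group definable in $\Gamma$ has a finite index subgroup definably isomorphic to $\Omega/\Lambda$. Here $\Omega = \prod_{i=1}^r O(\gamma_i)$ with each $\gamma_i$ infinite, and $\Lambda \cong \Zz^r$ is an abstract subgroup which meets every box in a finite set, and such that some box meets every coset of $\Lambda$.
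\end{fact}

\begin{lemma} \label{chains}
Let $\Theta$ be a bounded group definable in $\Gamma$. Let $(\Theta_s)_{s \ge 0}$ be an interpretable descending chain of subgroups, with $\Theta_0 = \Theta$ and each $[\Theta_s:\Theta_{s+1}]$ finite. Then every $\Theta_s$ has finite index.
\end{lemma}
\begin{proof}
Assume $\Theta = \Omega/\Lambda$. In the box $\prod[-\gamma_i,\gamma_i]$, the preimages of the $\Theta_s$ are defined by finitely many linear inequalities and by congruences modulo a fixed $n$. Suppose $\Theta_s$ has finite index $m$. Choose $z \in m\Omega$ in the box, at infinite distance from its boundary and from the relevant hyperplanes. The preimage of $\Theta_s$ contains $z+n\Zz^r$, hence contains $n\Zz^r + m\Omega \supseteq n\Omega$. So $m \le n^r$. Thus ``$\Theta_s$ has finite index'' is a definable condition on $s$, and it holds for all $s$ by induction in $\Gamma$.
\end{proof}

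\begin{proposition} \label{NZ}
In Proposition~\ref{chart}, let $N$ be the normal core of $N_c$. There is an abelian subgroup $Z$ centralizing $N$ such that $NZ$ has finite index in $G$.
\end{proposition}
\begin{proof}
The group $N$ is a finite intersection of conjugates of $N_c$. So $\Theta = G/N$ is a bounded group definable in $\Gamma$.

Let $M_s$ be the normal core of $N_{c+s}$, and let $G_s$ be the centralizer of $N/M_s$ in $G$. By Baldwin--Saxl, $[M_s:M_{s+1}]$ is finite. The orbits of $G_s$ on $N/M_{s+1}$ are therefore finite, and Baldwin--Saxl shows that $[G_s:G_{s+1}]$ is finite. We have $G_0 = G$, and $G_s = C_G(N)$ for large $s$. By Lemma~\ref{chains}, $N\,C_G(N)$ has finite index in $G$.

Choose $C \le C_G(N)$ of finite index, with abelian image in $\Theta$. Then $[C,C] \le C \cap N$ is central in $C$. For $z \in C$, the map $x \mapsto [x,z]$ is a homomorphism $C/(C \cap N) \to N$. Apply Lemma~\ref{chains} to the preimages of the $M_s$. This shows that the centralizer of $z$ has finite index in $C$. By Baldwin--Saxl so does the center $Z$ of $C$.
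\end{proof}

\subsection{Restriction to a residue field} \label{restriction}
Let $K$ be a model whose value group has finite rank greater than one. Let $\Delta$ be the largest proper convex subgroup, and let $w$ be the corresponding coarsening, with valuation ring $\Oo_w$ and maximal ideal $\mm_w$. The value group of $w$ is divisible and archimedean. Lift the residue field to a subfield $k \subseteq \Oo_w$. Then $k \preceq K$ has value group $\Delta$, and $\Oo_K = \Oo_k + \mm_w$. Let $\st : \Oo_w \to k$ be the residue map.

\begin{lemma} \label{traces}
\begin{enumerate}
\item If $X \subseteq K^l$ is $K$-definable, then $X \cap k^l$ is definable in $k$. There is a nonzero polynomial $\phi$ over $k$ such that $x \in X \iff \st x \in X$, for all $x \in \Oo_w^l$ with $\phi(\st x) \ne 0$.
\item Let $\Phi : K^l \to K$ be $K$-definable, and let $\mathfrak{a}$ be a ball around $0$. There is a finite-dimensional $k$-subspace $E \subseteq K$ with $\Phi(k^l) \subseteq E + \mathfrak{a}$.
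\end{enumerate}
\end{lemma}
\begin{proof}
A finite-dimensional $k$-subspace of $K$ has a basis with distinct $w$-values. So a nonzero polynomial over $K$ has the form $\sum_i e_i\phi_i$, with $0 \ne \phi_i \in k[x]$ and $w(e_1) < w(e_2) < \cdots$. At $x \in k^l$, its $P_m$-class is that of the first nonzero term. At $x \in \Oo_w^l$ with $\phi_1(\st x) \ne 0$, its class is that of $e_1\phi_1(\st x)$. Now (1) follows from quantifier elimination.

For (2), take a $|K|^+$-saturated ultrapower $(K^*,k^*)$ of the pair. By the same basis argument, the field $K(k^*)$ has $w$-value group $w(K^\times)$ and residue field $k^*$. As this value group is archimedean, geometric series show that the ring $K[k^*]$ is dense in $K(k^*)$.

Let $y \in (k^*)^l$. Then $\Phi(y)$ lies in an immediate algebraic extension of $K(k^*)$. In residue characteristic $0$ such an extension lies in the henselization, and in rank one a field is dense in its henselization. So $\Phi(y) \in \sum_i k^*e_i + \mathfrak{a}^*$ for finitely many $e_i \in K$. By saturation, one finite set of $e_i$ works for all $y$.
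\end{proof}

Let $G$ be $K$-interpretable. A \emph{$k$-set} in $G$ is a set $\Phi(Y(k)) \subseteq G(K)$, with $Y$ a $k$-definable set and $\Phi$ a $K$-interpretable map. A \emph{$k$-subgroup} is a $k$-set which is a subgroup of $G(K)$. By Lemma~\ref{traces}(1), a $k$-subgroup is a group interpretable in $k$, and we give it the admissible topology from $k$. If $D$ is a $k$-definable group, any $k$-interpretable homomorphism from $D(k)$ to a $k$-subgroup is the restriction of a $K$-interpretable map, by Skolem functions.

Let $D^b \subseteq D(K)$ be the union of the $K$-points of the compact $k$-definable subsets of $D$. Taking residues in charts gives a homomorphism $\st : D^b \to D(k)$.

\begin{lemma} \label{extend}
Let $\phi : D(K) \to G(K)$ be a $K$-interpretable map which is a homomorphism on $D(k)$. There is a $K$-interpretable map $\tilde\phi$ which agrees with $\phi$ on $D(k)$ and is a homomorphism on $D^b$. Its restriction to $D^b$ is unique.
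\end{lemma}
\begin{proof}
Call a $k$-definable set \emph{large} if its complement has lower dimension. Apply Lemma~\ref{traces}(1) in charts of $D^2$. We get a large $D_0 \subseteq D(k)$ with the following property: if $g \in D^b$ and $\st g \in D_0$, then $\phi(gy) = \phi(g)\phi(y)$ for all $y \in D^b$ with $\st y$ in a large set depending on $g$.

Every $g \in D^b$ is a product of two such elements. So $\phi(gy)\phi(y)^{-1}$ has a constant value $\tilde\phi(g)$ for $\st y$ in a large set. The map $\tilde\phi$ is a homomorphism on $D^b$, and agrees with $\phi$ on $\st^{-1}(D_0)$ and on $D(k)$.

Let $e = \dim D$. There are $d_1,\ldots,d_{2e+1} \in D(k)$ such that every element of $D(k)$ lies in more than half of the sets $d_jD_0$. Indeed, independent generic elements have this first-order property. Then $\tilde\phi(g)$ is the majority value among the $\phi(d_j)\phi(d_j^{-1}g)$, which is $K$-interpretable. Two extensions agree on the preimage of a large set, by Lemma~\ref{traces}(1), and this preimage generates $D^b$.
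\end{proof}

\begin{lemma} \label{loc-finite}
Let $G$ be pseudofinite, with the data of Proposition~\ref{chart} defined over $K$. Every $k$-set in $N_c$ lies in a $k$-subgroup $H \le N_c$ with the following properties.
\begin{enumerate}
\item Some compact $k$-subgroup of $H$ contains $f(\pi^{2c}\Oo_k^n)$.
\item Every compact subset of $H$ lies in a compact subgroup of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a ball $\mathfrak{a} \subseteq \mm_w$ around $0$ such that $f$ factors through $\bar\Oo^n$, where $\bar\Oo = \Oo_K/\mathfrak{a}$. The elements of $\mm_w$ are nilpotent in $\bar\Oo$, because $w$ has rank one.

By (\ref{sandwich}) and Skolem functions, the given $k$-set has the form $f(\pi^c\Phi(Y(k)))$, where $\Phi$ takes values in $\Oo_K^n$. By Lemma~\ref{traces}(2) there are $e_1,\ldots,e_d \in \mm_w$ such that the coordinates of $\Phi(Y(k))$ lie in $\Oo_k + \sum ke_i + \mathfrak{a}$. Enlarge the list so that the coefficients of $t$ lie in $\Oo_k + \sum \Oo_ke_i$.

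For $\lambda \in k^\times$ with $v(\lambda) \le 0$, let
\[ A_\lambda = \Oo_k[\lambda e_1,\ldots,\lambda e_d] \subseteq \bar\Oo. \]
This ring is spanned over $\Oo_k$ by a fixed finite list of monomials in the $\lambda e_i$. It is local and henselian, it contains the coefficients of $t$, and it grows as $v(\lambda)$ decreases. Hence $t$ maps $A_\lambda^{3n}$ to $A_\lambda^n$ and preserves congruences modulo ideals of $A_\lambda$. Put
\[ H_\lambda = \{g \in N_c(K) : f(A_{\lambda'}^n)\,g = f(A_{\lambda'}^n) \text{ whenever } v(\lambda') \le v(\lambda)\}. \]
These groups satisfy $H_\lambda \subseteq f(A_\lambda^n)$. By Lemma~\ref{traces}(1) they form a $k$-interpretable chain of $k$-subgroups. Let $H$ be their union. By (\ref{malcev}),
\begin{equation} \label{inH}
f(u)^{-1}f(u+\pi^ch) \in H_\lambda \qquad \text{if } u,h \in A_\lambda^n \text{ and the left side lies in } N_c.
\end{equation}
Taking $u = 0$ shows that $H$ contains the given $k$-set. By (\ref{sandwich}), the proviso in (\ref{inH}) holds whenever $h \in \pi^cA_\lambda^n$. So $H_\lambda \supseteq f(\pi^{2c}\Oo_k^n)$.

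We show that $H_\lambda$ is compact. Choose a linear surjection $\Oo_k^l \to A_\lambda^n$, and let $\hat f$ be its composite with $f$. By (\ref{inH}) the set $Y' = \hat f^{-1}(H_\lambda)$ is a union of cosets of $\pi^{2c}\Oo_k^l$, so it is compact. The surjection $\hat f : Y' \to H_\lambda$ is continuous at some $y_0$. For any $y \in Y'$ and $\delta \in \Oo_k$, (\ref{malcev}) gives
\[ \hat f(y_0)\,\hat f(y)^{-1}\hat f(y+\pi^c\delta\Oo_k^l) \subseteq \hat f(y_0+\delta\Oo_k^l). \]
So $\hat f$ is continuous at $y$ too, and $H_\lambda$ is compact. This proves (1).

Over $F$, if a Lie group is the union of a countable chain of compact subgroups, then one of them is open by Baire's theorem. So each compact subset lies in one of them. Transfer gives (2).
\end{proof}

\subsection{The induction}
\begin{proof}[Proof (of Theorem~\ref{compact})]
The group $G$ is defined over a model $K$ of finite transcendence degree. The value group of $K$ has finite rank, and we use induction on this rank. We may assume $G$ is pseudofinite. If the value group is $\Zz$, then bounded subsets of $\Ss(K)$ are finite, so $G$ is finite.

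Otherwise adopt the notation of Section~\ref{restriction}. All the data in Propositions~\ref{chart} and \ref{NZ} and Fact~\ref{presburger} can be chosen over $K$. The inductive hypothesis for $k$, together with Lemma~\ref{extend}, gives the following.
\begin{quote}
$(\ast)$ Let $H$ be a compact $k$-subgroup of a $K$-interpretable group $G'$. There are a compact $k$-definable group $D$, abelian if $H$ is, and a $K$-interpretable homomorphism $D \to G'$ mapping $D(k)$ onto $H$.
\end{quote}

\medskip\noindent\emph{Step 1. The group $N_c$ has a definable cover, abelian if $G$ is.}

By Lemma~\ref{loc-finite}(1) and $(\ast)$ there is a homomorphism $D \to N_c$ whose image $N'$ contains $f(\pi^{2c}\Oo_k^n)$. Describe $f^{-1}(N')$ by quantifier elimination, scaling each polynomial involved to be integral with a unit coefficient. By Zariski density there is $u \in p^{2c}\Zz^n$ at which all these polynomials have finite valuation. Then $f^{-1}(N')$ contains $u+\pi^j\Oo^n$ for some $j \in \Nn$ with $j \ge c$. By (\ref{sandwich}), $N'$ contains $N_j$, which has finite index in $N_c$.

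\medskip\noindent\emph{Step 2. The case where $G$ is abelian.}

Write $G$ additively and put $N = N_c$. By Step 1 and Lemma~\ref{covers}(2), there is a compact definable abelian group $D_0$ mapping onto $N$. Passing to a finite index subgroup, assume $G/N = \Omega/\Lambda$ as in Fact~\ref{presburger}. For $v(x) \in O(\gamma_i)$, let $\chi_i(x) \in G/N$ be the image of $v(x)$, placed in the $i$th coordinate of $\Omega$.

For each $i$ we construct an abelian group $D_i$, a union of countably many definable sets, with homomorphisms
\[ D_i \to G, \qquad \lambda_i : D_i \to O(\gamma_i) \]
which induce the same map to $G/N$. The map $\lambda_i$ will have compact kernel and image of finite index. Preimages of bounded intervals will be definable, and the group law and both maps will be interpretable on these preimages.

\emph{Case 1: $\gamma_i \notin \Delta$.} Choose a $K$-interpretable set-theoretic lift $\sigma$ of $\chi_i$ on $\{x : |v(x)| \le \gamma_i\}$. The values of the cocycle $\sigma(x)+\sigma(y)-\sigma(xy)$ for $x,y \in k^\times$ form a $k$-set in $N$. By Lemma~\ref{loc-finite} it lies in a $k$-subgroup $H \le N$. Then
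\[ \{(x,\sigma(x)+h) : x \in k^\times,\ h \in H\} \]
is an abelian $k$-subgroup of $K^\times \times G$ mapping onto $k^\times$. By Corollary~\ref{abelian}(2) in $k$, the map $\chi_i$ lifts to a homomorphism $P_m(k) \to G(K)$ for some $m$. By Lemma~\ref{extend}, this extends to a $K$-interpretable map $s$ which is a homomorphism lifting $\chi_i$ on $P_m \cap \Oo_w^\times$.

Consider the positive $\eta \le \gamma_i$ such that $s(xy) = s(x)+s(y)$ and $s(x)+N = \chi_i(x)$ for all $x,y \in P_m$ with $|v(x)|,|v(y)| \le \eta$. They form a definable set containing all positive elements of $\Delta$. As $\Delta$ is not definable, the set contains some $\eta \notin \Delta$, which we may take to be $v(q)$ with $q \in P_m(K)$. Then $O(\eta) = O(\gamma_i)$. Put
\[ D_i = \{x \in P_m : v(x) \in O(\gamma_i)\}, \qquad \lambda_i = v. \]
Map $D_i$ to $G$ by $q^jx \mapsto j\,s(q)+s(x)$, for $j \in \Zz$ and $0 \le v(x) < \eta$. This is a homomorphism by the choice of $\eta$.

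\emph{Case 2: $\gamma_i \in \Delta$.} Choose $q \in k$ with $v(q) = \gamma_i$. Let
\[ E = \{(x,g) \in \Mm^\times \times G : v(x) \in O(\gamma_i),\ g+N = \chi_i(x)\}. \]
Choose $(q,g_0) \in E(K)$. The quotient $G' = E/\langle(q,g_0)\rangle$ is a $K$-interpretable abelian group. It is an extension by $N$ of the compact $k$-definable group
\[ C = \{x : v(x) \in O(\gamma_i)\}/q^\Zz. \]
Choose a $K$-interpretable section $\sigma : C \to G'$. Its cocycle on $C(k)^2$ takes values in a $k$-subgroup $H \le N$ as in Lemma~\ref{loc-finite}. So $\sigma(C(k))+H$ is a $k$-subgroup of $G'$, an extension of $C(k)$ by $H$. By Lemmas~\ref{loc-finite}(2) and \ref{covers}(3), it has a compact subgroup mapping onto $C(k)$.

Now $(\ast)$ gives a compact definable abelian group $D$ and a homomorphism $D \to G'$. By uniqueness in Lemma~\ref{extend}, the composite $D \to C$ is the extension of a $k$-definable surjection, so it is surjective. Put $D_i = D \times_{G'} E$ and $\lambda_i(d,x,g) = v(x)$. The preimage of $[0,\gamma_i)$ is in bijection with $D$, and the kernel of $\lambda_i$ is a subgroup of $D$.

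This completes the construction. Let $\Omega' = \prod_i \lambda_i(D_i)$, which has finite index in $\Omega$. We get a surjection
\[ \tilde D = D_0 \times \prod_{i=1}^r D_i \longrightarrow G \times_{G/N} \Omega'. \]
The subgroup $0 \times (\Lambda \cap \Omega')$ of the target is free abelian of finite rank. Lift it isomorphically to an abstract subgroup $\tilde\Lambda \le \tilde D$. The preimage in $\tilde D$ of a large box is definable, and meets each coset of $\tilde\Lambda$ in a non-empty finite set. As fields code finite sets, $\tilde D/\tilde\Lambda$ is a definable group. It is an extension of the pseudofinite group $\Omega'/(\Lambda \cap \Omega')$ by a compact group, and it maps onto a finite index subgroup of $G$. Apply Lemma~\ref{covers}(2).

\medskip\noindent\emph{Step 3. The general case.}

Take $N$ and $Z$ from Proposition~\ref{NZ}. By Step 1 the subgroup $N \le N_c$ has a definable cover, and by Step 2 so does $Z$. Since $N$ and $Z$ commute, the product of these covers is a cover of $G$. Apply Lemma~\ref{covers}(2).
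\end{proof}

\section{The general case} \label{general-sec}
\subsection{Isotropic groups}
For an adjoint $F$-simple isotropic group $\mathbf{S}$, write $\mathbf{S}(F)^+$ for the image of the $F$-points of its simply connected cover.

\begin{fact} \label{ss-fact}
\begin{enumerate}
\item There are finitely many semisimple groups and tori of each dimension over $F$. The anisotropic ones have compact groups of points. The group $\mathbf{S}(F)^+$ is abstractly simple and has finite index in $\mathbf{S}(F)$. See \cite{PlR}.
\item Every unbounded open subgroup of $\mathbf{S}(F)$ contains $\mathbf{S}(F)^+$ \cite{Pra}.
\item $\mathbf{S}(F)^+$ has a universal topological central extension, and its kernel is finite \cite{PR84}.
\end{enumerate}
\end{fact}

By (1) and transfer, every semisimple group over $\Mm$ is isomorphic to one defined over $F$. Call a definable group $S$ \emph{isotropic} if it is perfect, has finite center, and modulo the center is isomorphic to a finite product $\prod_i \mathbf{S}_i(\Mm)^+$. The product may be empty. Over $F$, such a group has no proper normal subgroup which is open or of finite index.

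\begin{lemma} \label{central}
Each product $\prod_i \mathbf{S}_i(\Mm)^+$ is isotropic. If $E$ is a central extension of an isotropic group $S$, then $[E,E]$ is an interpretable subgroup, is isotropic, and maps onto $S$ with finite kernel.
\end{lemma}
\begin{proof}
We first check that $\mathbf{S}(F)^+$ has finite commutator width. By Baire's theorem, commutator length is bounded on compact sets. Let $a$ be an element of $\mathbf{S}(F)^+$ in a maximal split torus, and let $W$ be the Weyl group. Then $a^{|W|} = \prod_{w \in W} a\,w(a)^{-1}$ is a product of $|W|$ commutators. These powers are cocompact in the torus, so the Cartan decomposition finishes the check. The first assertion follows by transfer.

As $S$ is perfect, $E$ is a central extension of $\prod_i \mathbf{S}_i(\Mm)^+$. In each fiber over $F$ of a family containing $E$, the derived group is a quotient of the product of the universal extensions in Fact~\ref{ss-fact}(3). So it is perfect, and its commutator width and the order of its center are bounded independently of the fiber. Transfer shows that $[E,E]$ is interpretable with the same properties. It is definable by Lemma~\ref{covers}(1).
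\end{proof}

Since $[E,E]$ is perfect, any automorphism of it which induces the identity on $S$ is trivial.

\begin{definition}
A \emph{standard group} is a definable group $U \rtimes (S \times L)$, where $U$ is unipotent, $S$ is isotropic, and $L$ has a cocompact central torus $T$.
\end{definition}

A finite index subgroup of a standard group contains $U$ and $S$, and so is standard.

\subsection{A normal series}
Call a group \emph{elementary} if it is compact, a vector group, $\Gamma^r$, or $V/\Lambda$ with $\Lambda$ a compact open subgroup of a vector group $V$. A normal subgroup of $G$ is \emph{layered} if it has a finite series, normal in $G$, with elementary factors.

\begin{remark} \label{layers}
Subquotients of vector groups, and quotients of tori, have series with elementary factors that are invariant under all automorphisms. So do subgroups of the points of any algebraic torus.

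Indeed, by Lemma~\ref{triangular} a subgroup $\Lambda$ of a vector group $V$ contains a cocompact subspace, which is the largest subspace in $\Lambda$. Also $\Lambda$ is open in its span $V_1$. The subgroup $V_1/\Lambda$ of $V/\Lambda$ is the union of the pseudofinite subgroups, and its quotient is a vector group. A general subquotient is a subgroup $\Lambda'/\Lambda$ of $V/\Lambda$. The image of the largest subspace in $\Lambda'$ is a quotient of a vector group, is cocompact, and contains the image of every homomorphism from a vector group.

In the torus cases, valuations of characters show that there is a largest compact subgroup, with quotient some $\Gamma^r$.
\end{remark}

\begin{lemma} \label{core}
Let $A \le G$ be the image of a homomorphism $\phi : V \times T \to G$. Suppose $A^g/(A^g \cap A)$ is compact for every $g \in G$. Then the normal core of $A$ is layered and has finite index in $A$.
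\end{lemma}
\begin{proof}
By Lemma~\ref{lift}(1) the groups $A^g/(A^g \cap A)$ are finite, and by saturation they have a common exponent $n$. So the core $A_0$ contains all $n$th powers of $A$, and has finite index. The subgroup $\phi(V)$ is normal in $G$, because its conjugates map trivially to $A_0/\phi(V)$, which is a quotient of a torus. Apply Remark~\ref{layers}.
\end{proof}

\begin{proposition} \label{series}
Every group $G$ has a layered subgroup $R$ such that $G/R$ has a standard subgroup of finite index.
\end{proposition}
\begin{proof}
Chains $G_0 \le \cdots \le G_n$ of normal subgroups with non-compact factors have bounded length. To see this, for $i = n,\ldots,1$ in turn, choose a compact set $C_i$ containing all the products $g_{nj_n}\cdots g_{i+1,j_{i+1}}$, with $C_n = \{1\}$. Then choose $g_{ij} \in G_i$ for $j < \omega$ so that the sets $C_ig_{ij}G_{i-1}$ are pairwise disjoint. This is possible because $G_{i-1}$ is not cocompact in $G_i$. As in Claim~\ref{bigtype}, these sets form an inp-pattern of depth $n$.

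So after dividing by a layered subgroup, we may assume that every layered subgroup of $G$ is compact. The group $A$ of Proposition~\ref{zero-dim} satisfies the hypothesis of Lemma~\ref{core}, since its conjugates are zero-dimensional. So $A$ is compact, and every zero-dimensional subset of $G$ is pseudofinite.

Let $N = \ker\Ad$. Over $F$, the group $N$ is locally abelian and its elements have open centralizers. The commutator map on $N \times N$ is then locally constant, and has countable image. By transfer the set of commutators in $N$ is zero-dimensional, hence pseudofinite. Over $F$, a finite set of commutators bounds the indices of all centralizers, and Baldwin--Saxl then shows that the center has finite index. So $N/Z(N)$ is pseudofinite. By Corollary~\ref{abelian}(1) and Lemma~\ref{core}, $Z(N)$ has a cocompact subgroup which is layered in $G$. Therefore $N$ is compact. Dividing by $N$, we may assume $G$ is linear.

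Now $G$ is open in the points of its Zariski closure $\mathbf{G}$. Let $\mathbf{R}$ be the kernel of the action of $\mathbf{G}$ on the maximal semisimple quotient of its Lie algebra. It has a series, normal in $\mathbf{G}$, whose factors are vector groups, a torus and a finite group. By Remark~\ref{layers}, $G \cap \mathbf{R}(\Mm)$ is layered. The quotient is virtually an open subgroup $J \le \prod_i \mathbf{S}_i(\Mm)$, with the $\mathbf{S}_i$ adjoint and simple over $\Mm$.

Suppose the projection of $J$ to $\mathbf{S}_i(\Mm)$ is unbounded. By Fact~\ref{ss-fact} and transfer, it contains $\mathbf{S}_i(\Mm)^+$. Then $J \cap \mathbf{S}_i(\Mm)^+$ is open and normal in $\mathbf{S}_i(\Mm)^+$, so is the whole group. Thus $J$ is virtually $S \times L$, with $S$ isotropic and $L$ compact and definable.
\end{proof}

\subsection{Extensions}
\begin{proposition} \label{extension}
Let $A \trianglelefteq G$ be elementary. If $G/A$ has a cover by a standard group, then so does $G$.
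\end{proposition}
\begin{proof}
Pulling back, assume $G/A = U \rtimes (S \times L)$, with $T \le L$ as in the definition. Write $\hat U,\hat S,\hat L,\hat T$ for the preimages in $G$. We may shrink $T$ by finite index at any time. Call $A$ \emph{additive} if it is $V$ or $V/\Lambda$. We make three reductions.
\begin{itemize}
\item If $A = \Gamma^r$, then $G$ acts through a countable, hence finite, subgroup of $GL_r(\Zz)$. So we may assume $A$ is central.
\item If $A = V/\Lambda$, the action of $G$ lifts uniquely to a linear action on $V$, by Lemma~\ref{lift}. The stabilizer of $\Lambda$ in $GL(V)$ is compact. So $U$ and $S$ act trivially, and we may assume $T$ does too.
\item If $A = V$, induction on $\dim V$ lets us assume that $V$ is irreducible. Over $F$, each element of $U$ lies in a divisible abelian subgroup, so acts unipotently. By Kolchin's theorem and irreducibility, $U$ acts trivially.
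\end{itemize}

\medskip\noindent\emph{Step 1. There are a unipotent group $U'$ with an action of $G$, and an equivariant homomorphism $U' \to \hat U$ with compact kernel, which maps onto $U$. If $A$ is additive it maps onto $\hat U$, and otherwise $U' \to U$ is an isomorphism.}

If $A$ is compact, then $U$ lifts uniquely to $G$ by Lemma~\ref{lift}. By uniqueness the lift is normal.

Suppose $A = \Gamma^r$, and let $V$ be the center of $U$. Commutators with a fixed element of $\hat U$ give a homomorphism $V \to \Gamma^r$, which is trivial. So the preimage of $V$ is abelian, and $V$ lifts by Corollary~\ref{abelian}(2). The lift is unique, hence normal in $G$. Divide by it and use induction on $\dim U$.

Suppose $A = V$. Then $\hat U$ is a definable central extension of $U$ by $V$, so it is nilpotent and uniquely divisible. The Mal'cev correspondence gives a definable Lie ring, whose additive group is an extension of $\Lie U$ by $V$. This is a vector group by Corollary~\ref{abelian}(2). The bracket is bi-additive, hence bilinear. So $\hat U$ is unipotent, and we take $U' = \hat U$.

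Suppose $A = V/\Lambda$. Choose a cocycle $U^2 \to V/\Lambda$ defining the central extension $\hat U$, and lift it to a map $c : U^2 \to V$. The coboundary $\omega = \delta c$ takes values in the compact group $\Lambda$. Let $\qq$ be a left-invariant special type on $U$, and put $\beta(g,h) = \lim_{x \to \qq} \omega(g,h,x) \in \Lambda$. Taking the limit of
\[ \omega(h,k,x) - \omega(gh,k,x) + \omega(g,hk,x) - \omega(g,h,kx) + \omega(g,h,k) = 0 \]
gives $\delta\beta = -\omega$. So $c+\beta$ is a cocycle. It defines a central extension $U'$ of $U$ by $V$, with $U'/\Lambda = \hat U$. As in the previous paragraph, $U'$ is unipotent. By Lemma~\ref{lift}, each automorphism of $\hat U$ lifts uniquely to $U'$. The lifts are given by linear maps of $\Lie U'$, so they form an interpretable action of $G$.

\medskip\noindent\emph{Step 2. There are a standard group $S' \times L'$ and a homomorphism $S' \times L' \to G_1 := \hat S\hat L$ with the following property. If $A$ is additive, the composite to $S \times L$ is surjective with compact kernel. Otherwise the map to $G_1$ is surjective with compact kernel.}

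First suppose that $A = V$ and that $T$ or $S$ acts nontrivially. We find a complement to $V$ in $G_1$, which suffices.

If $z \in T$ acts nontrivially, then $z-1$ is invertible on $V$ by irreducibility. The lifts of $z$ then form a single $V$-conjugacy class, and the centralizer of one lift is a complement.

If $S$ acts nontrivially, argue over $F$ and transfer. Let $\mathfrak{s}$ be a Levi subalgebra of $\Lie\hat S$. The Levi subalgebras are conjugate under $V$, so $G_1 = V\cdot N_{G_1}(\mathfrak{s})$. The normalizer meets $V$ in the subspace killed by $\mathfrak{s}$. This subspace is $G$-invariant. It is not all of $V$, since $S$ has no proper open normal subgroup. So it is zero, and the normalizer is a complement.

In the remaining cases, $S$ and $T$ act trivially on $A$ unless $A$ is compact. We lift $S$, then $T$, then $L$.

\emph{Lifting $S$.} The centralizer $C_{\hat S}(A)$ maps onto $S$. This needs proof only for compact $A$. In that case, over $F$, the outer automorphism group of $A$ is profinite and $S$ has no nontrivial finite quotients, so $\hat S$ acts by inner automorphisms. Thus $C_{\hat S}(A)$ is a central extension of $S$. Its derived group $S'$ is isotropic by Lemma~\ref{central}. The group $\hat L$ normalizes $S'$ and acts trivially on $S$, so it centralizes $S'$.

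\emph{Lifting $T$.} After shrinking $T$, it lifts to a central subgroup $T' \le \hat L$.
\begin{itemize}
\item If $A = \Gamma^r$, commutators give a homomorphism from $\hat L$ to the countable torsion-free group of homomorphisms $T \to \Gamma^r$. Its image is finite by saturation, hence trivial. So $\hat T$ is central in $\hat L$, and $T$ virtually lifts by Corollary~\ref{abelian}(2).
\item If $A$ is additive, every homomorphism $T \to A$ is virtually trivial, by Lemma~\ref{lift} and Remark~\ref{easy}. By saturation this holds uniformly in families. Applied to commutators, it shows that $\hat T$ is abelian after shrinking $T$. So $T$ virtually lifts, and any two lifts virtually agree.
\item If $A$ is compact, the last sentence holds by Lemma~\ref{lift}.
\end{itemize}
In the last two cases, the $\hat L$-conjugates of a lift are lifts. By saturation they all agree on one finite index subgroup, whose lift is central.

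\emph{Lifting $L$.} The group $E = \hat L/T'$ is an extension of the compact group $C = L/T$ by $A$. We find a definable group $E'$ and a homomorphism $E' \to E$, and put $L' = \hat L \times_E E'$. This is an extension of $E'$ by $T'$, so it is definable.
\begin{itemize}
\item If $A$ is compact, then $E$ is compact. Take a compact $E'$ mapping onto $E$, by Theorem~\ref{compact}.
\item If $A$ is additive, then $C$ acts linearly on $V$. By transfer it preserves arbitrarily large lattices. By Lemma~\ref{covers}(3), a compact subgroup of $E$ maps onto $C$. Apply Theorem~\ref{compact} to this subgroup to get $E'$.
\item If $A = \Gamma^r$, choose a compact symmetric $X \ni 1$ in $E$ mapping onto $C$. Choose an infinite $\gamma$ with $X^3 \cap A \subseteq [-\gamma,\gamma]^r$. Then $E^b = X\cdot O(\gamma)^r$ is an abstract subgroup. The quotient $E^b/(\gamma\Zz)^r$ is interpretable, and is compact as an extension of $C$ by a pseudofinite group. By Theorem~\ref{compact} it is a quotient of a compact definable group $D$.

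Lift the quotient map to a map $\sigma : D \to X\cdot[0,\gamma)^r$. The cocycle of $\sigma$ is bounded and takes values in $(\gamma\Zz)^r$, so it has finitely many values. Choose $q$ with $v(q) = \gamma$. Replacing $\gamma$ by $q$ turns the cocycle into a definable cocycle with values in $(\Mm^\times)^r$. Let $E'$ be the resulting central extension of $D$ by $(\Mm^\times)^r$. Then $(d,x) \mapsto \sigma(d)v(x)$ is a surjection $E' \to E$. Its kernel is an extension of a subgroup of $D$ by $(\Oo^\times)^r$, so is compact.
\end{itemize}
In the first two cases $T'$ is a cocompact central torus in $L'$. In the third, $\hat T = T' \times A$ is central in $\hat L$, and $T' \times (\Mm^\times)^r$ is a cocompact central torus in $L'$. The images of $S'$ and $L'$ commute, so we get the required map $S' \times L' \to G_1$.

\medskip\noindent\emph{Step 3. Conclusion.}

Let $S' \times L'$ act on $U'$ through $G$. We get a homomorphism
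\[ U' \rtimes (S' \times L') \to G. \]
It maps onto $G/A$ and its image contains $A$, so it is surjective. If $A$ is not additive, its kernel is the compact kernel of $S' \times L' \to G_1$. If $A$ is additive, its kernel maps into the compact kernel of $S' \times L' \to S \times L$, and meets $U'$ in the compact kernel of $U' \to \hat U$. In both cases it is a cover.
\end{proof}

\begin{theorem} \label{main}
Let $G$ be an interpretable group.
\begin{enumerate}
\item $G$ has a cover by a standard group.
\item $G$ is interpretably isomorphic to $H/N$, with $H$ definable and $N$ a definably compact normal subgroup.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $R$ from Proposition~\ref{series}. Then $G/R$ has a cover by a standard group. Apply Proposition~\ref{extension} to each factor of the series in $R$, starting from the top. This proves (1), and (2) follows by Lemma~\ref{covers}(2).
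\end{proof}

\begin{corollary} \label{cor-main}
In Theorem~\ref{main}(2), the admissible topology on $G$ is the quotient of Pillay's topology on $H$. Preimages of compact sets are compact, and $G$ has \textit{fsg} iff $H$ does. Given a family of groups indexed by a definable set, the groups $H$ and the maps $H \to G$ can be chosen to form a family with the same index set.
\end{corollary}
\begin{proof}
The admissible topology on a definable group is Pillay's topology \cite[\S5]{J}, and $H \to G$ is continuous and open. Over $F$, a quotient map with compact kernel is proper. Transfer and Fact~\ref{J-fact}(3) give the next two assertions. For the last, logical compactness shows that finitely many formulas suffice to describe $H$ and the map, and Skolem functions choose their parameters.
\end{proof}

\section{Further directions} \label{further}
\subsection{The dimension of the cover}
The dimension of $H$ is bounded in each family, but our proof does not bound it in terms of the dp-rank of $G$. The loss occurs in Lemma~\ref{loc-finite}, where the rank of $A_\lambda$ depends on the formulas defining $G$. Is there such a bound?

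\subsection{Expansions}
We do not know whether Theorem~\ref{main}(2) holds in $P$-minimal expansions. The proof uses the description of imaginaries by lattices, which already fails in the subanalytic language \cite{HHM}, and it uses the fact that definable functions are algebraic.

\subsection{Two questions of Johnson}
Section~9 of \cite{J} conjectures that zero-dimensional definably amenable groups over $\Qq_p$ have \textit{dfg}. This follows from Proposition~\ref{zero-dim}, without amenability. Over $F$ pseudofinite means finite, so a zero-dimensional group is virtually a quotient of $V \times T$.

The same section asks whether a locally abelian group must have an open normal abelian subgroup. It need not. An open normal subgroup of $(K/\Oo) \rtimes \Oo^\times$ contains some $u \ne 1$ in $\Oo^\times$. It therefore contains $(u-1)(K/\Oo) = K/\Oo$, which $u$ does not centralize.

\end{document}
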